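\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,esint}

\theoremstyle{plain}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\title[Partial regularity for stationary polyharmonic maps]
{Partial regularity for stationary polyharmonic maps via very weak solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that stationary extrinsic polyharmonic maps of order $m\geq3$ on a domain of $\R^n$ are smooth outside a closed set of zero $(n-2m)$-dimensional measure, in every dimension if the target is a sphere or another homogeneous submanifold, and for every compact target if $n\leq 2m+4$. In place of a monotonicity formula, we estimate the radial derivative; one lemma is proved by a slicing and comparison argument that Albritton, Barker and Prange used for the Navier-Stokes equations.
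\end{abstract}

\maketitle

\section{Introduction}

Let $N\subset\R^d$ be a smooth compact submanifold without boundary. Extrinsic polyharmonic maps of order $m$ are the critical points of
\[
E(u)=\frac12\int_\Omega|\nabla^mu|^2
\]
among maps from an open set $\Omega\subset\R^n$ into $N$. When $n>2m$ they may be singular. A central question is whether the stationary ones (Definition~\ref{def.stat}) are smooth outside a closed set of zero $\mathcal H^{n-2m}$ measure. The answer is yes for $m=1$, by Evans \cite{Evans} for spheres and Bethuel \cite{Bethuel} in general. It is also yes for $m=2$, by Chang, Wang and Yang \cite{CWY} for spheres and Wang \cite{Wang} in general; see also \cite{Struwe08}. These proofs start from a monotonicity formula, which carries the smallness of the scaled energy from one ball to all smaller balls.

For $m\geq3$ no such formula is known in general. Weak solutions are smooth in the critical dimension $n=2m$, see \cite{GS,GSZ}. Above it, we know of three approaches:
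\begin{itemize}
\item assuming smallness at all scales, together with $u\in W^{m,p}$ for some $p>2$ (see \cite{AP}),
\item restricting to minimizers with values in a $(2m-1)$-connected target (see \cite{Gastel}),
\item finding a monotonicity formula in a limited range, namely $m=3$ and $n\leq20$ (see \cite{Blatt}).
\end{itemize}
To our knowledge, the question was open for every $m\geq4$ and $n>2m$, and for $m=3$ and $n>20$, even when $N$ is a round sphere.

We answer it for all $m\geq3$ and $n>2m$ under the assumption
\begin{equation}\label{e.H}
N\text{ is homogeneous}\qquad\text{or}\qquad n\leq2m+4.\tag{H}
\end{equation}
Here \emph{homogeneous} means that $N$ is an orbit of a closed subgroup of $O(d)$. Round spheres, Stiefel manifolds, compact matrix groups and Grassmannians (realized as sets of orthogonal projections) are examples.

Our proof of Lemma~\ref{lem.comp} is modeled on the proof of epsilon regularity for the Navier-Stokes equations by Albritton, Barker and Prange \cite{ABP}, which in turn follows an idea of Struwe \cite{Struwe88}; see also \cite{Li}. One selects a sphere by the pigeonhole principle, solves a linear problem with the data found on that sphere, and compares the two functions as very weak solutions. We do this for the radial derivative $v=x\cdot\nabla u$, which has one derivative less than the energy class.

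Set
\begin{equation}\label{e.Theta}
\Theta(x,r):=\sum_{k=1}^mr^{2k-n}\int_{B_r(x)}|\nabla^ku|^2 .
\end{equation}
Our substitute for the monotonicity formula is the following.

\begin{theorema}[propagation of smallness]\label{thm.A}
Assume \eqref{e.H}. There exist $\ep_1>0$ and $C<\infty$ with the following property. If $u\in W^{m,2}(B_R(x);N)$ is a stationary polyharmonic map and $\Theta(x,R)\leq\ep_1$, then
\[
\Theta(x,r)\leq C\,\Theta(x,R)\qquad\text{for all}\quad 0<r\leq R.
\]
\end{theorema}

\begin{remark}[mechanism]
Stationarity controls $\Theta(x,r)$ up to a quadratic form in $v$. This form is nonnegative if $n\leq2m+4$, but it is indefinite in high dimensions (Remark~\ref{rem.sign}). Its negative part only sees the oscillation of $v$. For homogeneous targets, $v$ is a very weak solution of a small perturbation of the linear polyharmonic system. The comparison argument then shows that this oscillation is a small fraction of the positive part.
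\end{remark}

The next result needs neither stationarity nor \eqref{e.H}. It removes the assumption $u\in W^{m,p}$, $p>2$, from the criterion of Angelsberg and Pumberger \cite{AP}.

\begin{theorema}[regularity under smallness at all scales]\label{thm.B}
There exist $\ep_2>0$ and constants $C_k$ with the following property. If $u\in W^{m,2}(B_1;N)$ is weakly polyharmonic and $\Theta(x,r)\leq\ep_2$ whenever $B_r(x)\subset B_1$, then $u$ is smooth in $B_{1/2}$, and $|\nabla^ku|\leq C_k$ there for all $k\geq1$.
\end{theorema}

Together, the two theorems yield our main result.

\begin{theorema}[epsilon regularity and partial regularity]\label{thm.C}
Assume \eqref{e.H}. There exist $\bar\ep>0$ and constants $C_k$ such that the following holds for every stationary polyharmonic map $u\in W^{m,2}(\Omega;N)$.
\begin{description}
\item[One-scale criterion] If $B_r(x)\subset\Omega$ and
\begin{equation}\label{e.small}
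r^{2m-n}\int_{B_r(x)}|\nabla^mu|^2\leq\bar\ep,
\end{equation}
then $u$ is smooth in $B_{r/2}(x)$, and $|\nabla^ku|\leq C_kr^{-k}$ there for all $k\geq1$.
\item[Singular set] The map $u$ is smooth outside a relatively closed set $\Sigma\subset\Omega$ with $\mathcal H^{n-2m}(\Sigma)=0$. For each compact $K\subset\Omega$, the $r$-neighborhood of $\Sigma\cap K$ has volume $o(r^{2m})$ as $r\to0$.
\end{description}
\end{theorema}

\begin{remark}[minimizers]
Minimizers are stationary, so Theorem~\ref{thm.C} applies to them with no condition on the homotopy groups of $N$. The result of \cite{Gastel} covers the sphere $S^k$ only for $k\geq2m$.
\end{remark}

\begin{remark}[what is left open]
We do not settle the case in which $N$ is not homogeneous and $n>2m+4$. Remark~\ref{rem.general} locates the difficulty.
\end{remark}

\subsection*{Outline of the paper}
Section~\ref{sec.prelim} contains the definitions, the comparison lemma for very weak solutions, and some facts on Morrey spaces. Theorems~\ref{thm.A}, \ref{thm.B} and~\ref{thm.C} are proved in Sections~\ref{sec.A}, \ref{sec.B} and~\ref{sec.C} respectively.

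\subsection*{Notations}
Throughout, $m\geq3$ and $n>2m$. Constants depend only on $m$, $n$ and $N$, unless a subscript shows otherwise, and $X\lesssim Y$ means $X\leq CY$. We write $B_r=B_r(0)$, $\Theta(r)=\Theta(0,r)$, $D=x\cdot\nabla$ and
\[
\osc(f,r):=\fint_{B_r}\Big|f-\fint_{B_r}f\Big| .
\]
The tensor $\nabla^ku$ consists of all derivatives of order $k$, and a dot denotes contraction. For $y\in N$, $P(y)$ is the orthogonal projection onto $T_yN$, extended smoothly to $y\in\R^d$, and $P^\perp=I-P$. We denote by $\cM$ the Hardy-Littlewood maximal operator, by $I_a$ the convolution with $|x|^{a-n}$, and by $\Gamma=c|x|^{2m-n}$ the fundamental solution of $(-\Delta)^m$.

\section{Preliminaries}\label{sec.prelim}

\begin{definition}[stationary polyharmonic map]\label{def.stat}
A map $u\in W^{m,2}(\Omega;N)$ is weakly polyharmonic if
\begin{equation}\label{e.weak}
\int\nabla^mu\cdot\nabla^m\big(P(u)\varphi\big)=0\qquad\text{for all}\quad\varphi\in C_c^\infty(\Omega;\R^d).
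\end{equation}
It is stationary if, in addition,
\begin{equation}\label{e.stat}
\int\Big(\nabla^mu\cdot[\nabla^m,X\cdot\nabla]u-\frac12|\nabla^mu|^2\dv X\Big)=0\qquad\text{for all}\quad X\in C_c^\infty(\Omega;\R^n).
\end{equation}
\end{definition}

The left side of \eqref{e.stat} is the derivative of $E(u\circ(\mathrm{id}+tX))$ at $t=0$. Both conditions are invariant under translations and dilations of the domain.

We recall the Gagliardo-Nirenberg inequality
\begin{equation}\label{e.GN}
\|\nabla^kf\|_{L^{2m/k}(B_1)}\lesssim\|f\|_{L^\infty(B_1)}^{1-k/m}\|f\|_{W^{m,2}(B_1)}^{k/m},\qquad1\leq k\leq m.
\end{equation}
It shows that $W^{m,2}\cap L^\infty$ is locally an algebra, stable under composition with smooth functions. By mollification, \eqref{e.weak} therefore holds for all compactly supported $\varphi\in W^{m,2}\cap L^\infty$. Applied to $u$ minus its mean, \eqref{e.GN} gives
\begin{equation}\label{e.g}
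r^{2m-n}\int_{B_r(x)}g^{2m}\lesssim\Theta(x,r),\qquad\text{where}\quad g:=\sum_{k=1}^m|\nabla^ku|^{1/k}.
\end{equation}

Let $\Pi_k$ stand for any finite sum of terms $a(u)\nabla^{k_1}u\cdots\nabla^{k_i}u$ with $a$ smooth, $i\geq2$ factors, $1\leq k_j\leq m$ and $k_1+\dots+k_i=k$. In particular $\Pi_1=0$ and $|\Pi_k|\lesssim g^k$. Differentiating $P^\perp(u)\nabla u=0$, we find
\begin{equation}\label{e.normal}
P^\perp(u)\nabla^ku=\Pi_k,\qquad1\leq k\leq m.
\end{equation}
By \eqref{e.weak}, $\int\nabla^mu\cdot\nabla^m\varphi=\int\nabla^mu\cdot\nabla^m(P^\perp(u)\varphi)$. We expand the right side, and in the term containing $\nabla^m\varphi$ we use \eqref{e.normal} and integrate by parts once. This gives, for the same class of test functions,
\begin{equation}\label{e.G}
\int\nabla^mu\cdot\nabla^m\varphi=\sum_{k=0}^{m-1}\int G_k\cdot\nabla^k\varphi,\qquad G_k=\Pi_{2m-k}.
\end{equation}

We turn to the comparison lemma. A function in $W^{m-1,2}$ has no Dirichlet data for $\Delta^m$ in the sense of traces, since these data include a derivative of order $m-1$. As in \cite{ABP}, slicing provides them on a well-chosen sphere.

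\begin{lemma}[comparison for very weak solutions]\label{lem.comp}
Let $f\in W^{m-1,2}(B_1)$ and $F_0,\dots,F_{m+1}\in L^1(B_1)$ satisfy
\begin{equation}\label{e.vw}
\int f\,(-\Delta)^m\phi=\sum_{j=0}^{m+1}\int F_j\cdot\nabla^j\phi\qquad\text{for all}\quad\phi\in C_c^\infty(B_1).
\end{equation}
Then, for $0<\theta\leq\frac14$,
\[
\osc(f,\theta)\lesssim\theta\|f\|_{W^{m-1,2}(B_1)}+\theta^{-n}\sum_j\|F_j\|_{L^1(B_1)}.
\]
\end{lemma}

\begin{proof}
After mollification, we may assume that $f$ and the $F_j$ are smooth and that the equation holds classically near $\overline{B_{7/8}}$. By the pigeonhole principle there is $r_0\in(\frac58,\frac78)$ with
\begin{equation}\label{e.slice}
\sum_{i=0}^{m-1}\int_{\p B_{r_0}}|\nabla^if|^2\leq16\|f\|^2_{W^{m-1,2}(B_1)},\qquad\int_{\p B_{r_0}}|F_{m+1}|\leq16\|F_{m+1}\|_{L^1(B_1)}.
\end{equation}
Let $\bar f$ solve $\Delta^m\bar f=0$ in $B_{r_0}$, with $\p_\nu^i\bar f=\p_\nu^if$ on $\p B_{r_0}$ for $i\leq m-1$. It is given by integrals of these data against Poisson kernels that are smooth in the interior of the ball, see \cite{GGS}. Hence $|\nabla\bar f|\lesssim\|f\|_{W^{m-1,2}(B_1)}$ in $B_{1/4}$.

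We estimate $f-\bar f$ by duality. Given $\psi\in C_c^\infty(B_{r_0})$, let $\phi$ solve $(-\Delta)^m\phi=\psi$ in $B_{r_0}$ with zero Dirichlet data. The $W^{2m,p}$ estimate for $p>n$ (see \cite{GGS}) gives $\|\phi\|_{C^{m+1}}\lesssim\|\psi\|_{L^\infty}$. Both $\phi$ and $f-\bar f$ vanish on $\p B_{r_0}$ with their derivatives up to order $m-1$. Therefore
\[
\int_{B_{r_0}}(f-\bar f)\psi=\int_{B_{r_0}}\phi\,(-\Delta)^mf=\sum_j\int_{B_{r_0}}F_j\cdot\nabla^j\phi+O\Big(\int_{\p B_{r_0}}|F_{m+1}||\nabla^m\phi|\Big).
\]
By \eqref{e.slice}, $\|f-\bar f\|_{L^1(B_{r_0})}\lesssim\sum_j\|F_j\|_{L^1(B_1)}$. The lemma follows from the two bounds.
\end{proof}

Finally, for $0<k\leq\lambda<n$ we use the Morrey norms
\[
\|f\|_{k,\lambda}:=\sup_{x\in\R^n,\ r>0}r^k\Big(\fint_{B_r(x)}|f|^{\lambda/k}\Big)^{k/\lambda}.
\]
H\"older's inequality shows that they increase with $\lambda$, and that $\|fh\|_{k+j,\lambda}\leq\|f\|_{k,\lambda}\|h\|_{j,\lambda}$. It also shows that, for $f$ supported in $B_2$,
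\begin{equation}\label{e.embed}
\|f\|_{k,\lambda}\lesssim\|f\|_{j,\lambda'}\qquad\text{if}\quad j\leq k\quad\text{and}\quad\lambda/k\leq\lambda'/j.
\end{equation}
We quote three classical results, whose constants depend on the exponents.

\begin{lemma}[operators on Morrey spaces]\label{lem.morrey}\
\begin{enumerate}
\item[(i)] {\rm(Hedberg \cite{Hedberg}, Adams \cite{Adams})} If $0<a<s<n$ and $\fint_{B_r(x)}|f|\leq Kr^{-s}$ for all $r>0$, then $I_a|f|(x)\lesssim K^{a/s}(\cM f(x))^{1-a/s}$.
\item[(ii)] {\rm(\cite{CF})} If $k<\lambda$, then $\cM$ and the Calder\'on-Zygmund operators are bounded for $\|\cdot\|_{k,\lambda}$.
\item[(iii)] {\rm(\cite{Adams})} If $0<a<k<\lambda$, then $\|I_af\|_{k-a,\lambda}\lesssim\|f\|_{k,\lambda}$.
\end{enumerate}
\end{lemma}

\section{Proof of the propagation of smallness}\label{sec.A}

We prove Theorem~\ref{thm.A}, taking $x=0$ and $R=1$. Let $v:=Du\in W^{m-1,2}(B_1)$ and
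\begin{gather*}
\Lambda(s):=\sum_{k=1}^{m-1}s^{2k-n}\int_{B_s}|\nabla^ku|^2,\\
V(s):=\sum_{k=0}^{m-1}s^{2k-n}\int_{B_s}|\nabla^kv|^2,\qquad V_1(s):=s^{2-n}\int_{B_s}|\nabla v|^2.
\end{gather*}
These quantities are scale invariant, and each is bounded by $C\Theta(s)$.

\medskip
\noindent{\bf Step 1: comparison with the linear problem.}

\noindent\underline{Step 1-a: the map.}\\
Suppose that $\Theta(1)\leq1$. By \eqref{e.g}, the terms in \eqref{e.G} satisfy $\|G_k\|_{L^1(B_1)}\lesssim\Theta(1)^{(m+1)/2m}$. We apply Lemma~\ref{lem.comp} to the components of $u$ minus their means, and rescale. Whenever $\Theta(s)\leq1$ and $\theta\leq\frac14$, we obtain
\begin{equation}\label{e.oscu}
\osc(u,\theta s)\lesssim\big(\theta+\theta^{-n}\Theta(s)^{1/2m}\big)\Theta(s)^{1/2}.
\end{equation}

\noindent\underline{Step 1-b: the radial derivative, for homogeneous $N$.}\\
Let $\mathfrak g$ be the Lie algebra of the group. It consists of antisymmetric matrices, and $T_yN=\mathfrak gy$. Following H\'elein \cite{Helein}, we test the equation with Killing fields. For $\xi\in\mathfrak g$ and a scalar function $\phi\in C_c^\infty(B_1)$, put
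\[
T(h):=\nabla^m(\phi\,\xi h)-\phi\,\xi\nabla^mh .
\]
This expression is linear in $h$, and involves derivatives of $h$ of order at most $m-1$. We take $\varphi=\phi\,\xi u$ in \eqref{e.weak}. Since $\nabla^mu\cdot\xi\nabla^mu=0$, we get the conservation law
\[
\int\nabla^mu\cdot T(u)=0 .
\]
It also holds for $u_s(x):=u(sx)$ when $s$ is close to $1$. Subtracting the two identities and integrating by parts once,
\[
-\int\nabla^{m-1}(u_s-u)\cdot\dv T(u_s)+\int\nabla^mu\cdot T(u_s-u)=0 .
\]
As $s\to1$, we have $u_s\to u$ in $W^{m,2}_{\rm loc}$ and $(u_s-u)/(s-1)\to v$ in $W^{m-1,2}_{\rm loc}$. Hence
\begin{equation}\label{e.lin}
-\int\nabla^{m-1}v\cdot\dv T(u)+\int\nabla^mu\cdot T(v)=0 .
\end{equation}

Let $y\in N$ be a point nearest to the mean $\bar u$ of $u$ over $B_1$. Then $|u-y|\leq2|u-\bar u|$, so $\|u-y\|_{W^{m,2}(B_1)}\lesssim\Theta(1)^{1/2}$. Since $T(y)=\xi y\,\nabla^m\phi$, identity \eqref{e.lin} reads
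\[
\int(v\cdot\xi y)\,(-\Delta)^m\phi=\int\nabla^{m-1}v\cdot\dv T(u-y)-\int\nabla^mu\cdot T(v).
\]
Thus $f=v\cdot\xi y$ is a very weak solution in the sense of \eqref{e.vw}, with
\[
\sum_j\|F_j\|_{L^1(B_1)}\lesssim|\xi|\,\Theta(1)^{1/2}V(1)^{1/2}.
\]
Let $\xi$ run over a fixed basis of $\mathfrak g$. The vectors $\xi y$ span $T_yN$, uniformly in $y$ by compactness, so Lemma~\ref{lem.comp} bounds the oscillation of $P(y)v$. As $v$ is tangent to $N$ at $u$, the remaining part is $v-P(y)v=(P(u)-P(y))v$. Its norm in $L^1(B_1)$ is at most $C\Theta(1)^{1/2}V(1)^{1/2}$. After rescaling, we have shown that
\begin{equation}\label{e.oscv}
\osc(v,\theta s)\lesssim\big(\theta+\theta^{-n}\Theta(s)^{1/2}\big)V(s)^{1/2},\qquad\theta\leq\tfrac14.
\end{equation}

\noindent\underline{Step 1-c: interpolation.}\\
Let $\delta\in(0,1)$. The embeddings $W^{m,2}\subset W^{m-1,2}$ and $W^{m-1,2}\subset W^{1,2}$ are compact on a ball, the second because $m\geq3$. Ehrling's inequality gives
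\[
\Lambda(s)\leq\delta\Theta(s)+C_\delta\osc(u,s)^2,\qquad V_1(s)\leq\delta V(s)+C_\delta\osc(v,s)^2 .
\]
We use these at the radius $\theta s$, and insert \eqref{e.oscu} and \eqref{e.oscv}. Choose first $\theta=\theta_\delta$ and then $M_\delta\in(0,1)$ small enough. Whenever $\Theta(s)\leq M_\delta$, we then have
\begin{align}
\Lambda(\theta s)&\leq\delta\big(\Theta(\theta s)+\Theta(s)\big),\label{e.Lambda}\\
V_1(\theta s)&\leq\delta\big(V(\theta s)+V(s)\big)\qquad\text{if $N$ is homogeneous.}\label{e.V1}
\end{align}

\medskip
\noindent{\bf Step 2: consequences of stationarity.}

\noindent\underline{Step 2-a: radial vector fields.}\\
Let $\eta$ be a smooth radial function and $X=\eta x$. We have $\nabla\eta=|x|^{-2}(D\eta)x$ and $\nabla^kD=(D+k)\nabla^k$. With these identities, the integrand of \eqref{e.stat} equals $-Q_\eta(u)$, where
\begin{equation}\label{e.Q}
Q_\eta(u):=\frac12\big((n-2m)\eta+D\eta\big)|\nabla^mu|^2-m\frac{D\eta}{|x|^2}|\nabla^{m-1}Du|^2+R_\eta(u)
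\end{equation}
and
\[
R_\eta(u):=m(m-1)\frac{D\eta}{|x|^2}\nabla^{m-1}u\cdot\nabla^{m-1}Du-\sum_{k=2}^m\binom mk\nabla^mu\cdot\big(\nabla^k\eta\otimes\nabla^{m-k}Du\big).
\]
Each term of $R_\eta(u)$ contains a derivative of $\eta$, a derivative of $u$ of order between $1$ and $m$, and a derivative of $u$ of order between $1$ and $m-1$. Stationarity says that $\int Q_\eta(u)=0$ if $\eta\in C_c^\infty(B_1)$.

\medskip
\noindent\underline{Step 2-b: the homogeneous weight.}\\
Let $\eta_0=|x|^{2m-n}$. Let $w\in W^{m,2}_{\rm loc}(\R^n;\R^d)$ be any function whose gradient has compact support in $\R^n\setminus\{0\}$, and put $z=Dw$ and $\cQ(w)=\int Q_{\eta_0}(w)$. We claim that
\begin{align}
\sum_{k=0}^{m-1}\int|x|^{2k-n}|\nabla^kz|^2&\leq C\cQ(w)+C'\int|x|^{2-n}|\nabla z|^2,\label{e.garding}\\
\cQ(w)&\geq0\qquad\text{if}\quad n\leq2m+4.\label{e.positive}
\end{align}
The computation uses logarithmic coordinates and spherical harmonics, as do the weighted identities for $\Delta^m$ of Mayboroda and Maz'ya \cite{MM}.

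By mollification we may assume that $w$ is smooth. Integration by parts then gives $\cQ(w)=-\int\eta_0\,(-\Delta)^mw\cdot Dw$. Write $x=e^t\omega$ with $|\omega|=1$, so that $D=\p_t$. On spherical harmonics of degree $l$, the operator $|x|^{2m}(-\Delta)^m$ acts as $\mathfrak p_l(\p_t)$, where
\[
\mathfrak p_l(\mu)=\prod_{j=0}^{m-1}(l+2j-\mu)(l+n-2-2j+\mu).
\]
The constant term $\mathfrak p_l(0)$ does not contribute to $\cQ(w)$. Indeed $\mathfrak p_0(0)=0$, and for $l\geq1$ the component $w_l$ has compact support in $t$, so that $\int w_l\cdot\p_tw_l\,dt=0$. Let $\hat z_l(\tau)\in L^2(S^{n-1})$ be the Fourier transform in $t$ of the component of $z$ of degree $l$. By Plancherel's theorem,
\begin{equation}\label{e.symbol}
\cQ(w)=\sum_{l\geq0}\int_\R\mathfrak q(l,\tau)\,\|\hat z_l(\tau)\|^2\,d\tau,\qquad\mathfrak q(l,\tau):=-\frac{\operatorname{Im}\mathfrak p_l(i\tau)}\tau .
\end{equation}
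The $j$-th factor of $\mathfrak p_l(i\tau)$ equals
\[
(l+2j)(l+n-2-2j)+\tau^2-i\tau(n-2-4j),
\]
and $\sum_{j=0}^{m-1}(n-2-4j)=m(n-2m)$. Hence $\mathfrak q$ is a polynomial in $(l,\tau)$ with principal part $m(n-2m)(l^2+\tau^2)^{m-1}$. Moreover
\[
\mathfrak q(0,0)=(n-2)\prod_{j=1}^{m-1}2j(n-2-2j)>0 .
\]
So $\mathfrak q$ is positive near infinity and near the origin, and consequently
\[
(1+l^2+\tau^2)^{m-1}\leq C\mathfrak q(l,\tau)+C'(l^2+\tau^2).
\]
The weight on the left defines the $H^{m-1}$ norm on the cylinder $\R\times S^{n-1}$, whose square is comparable to the left side of \eqref{e.garding}. Since $l^2\leq l(l+n-2)$, this proves \eqref{e.garding}.

For \eqref{e.positive}, note that $\mathfrak q$ is even in $\tau$, and take $\tau>0$. The function $\vartheta(s):=\arg(s+i\tau)\in(0,\frac\pi2]$ decreases on $[0,\infty)$. Reordering the factors, we find $\mathfrak p_l(i\tau)=|\mathfrak p_l(i\tau)|e^{-i\Phi}$ with
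\begin{equation}\label{e.angle}
\Phi=\sum_{j=0}^{m-1}\big(\vartheta(l+2j)-\vartheta(l+2j+n-2m)\big)>0 .
\end{equation}
If $n-2m\leq4$, then $\Phi$ is at most the sum with $4$ in place of $n-2m$. That sum telescopes and is less than $\vartheta(l)+\vartheta(l+2)<\pi$. Thus $\mathfrak q>0$, which proves \eqref{e.positive}.

\medskip
\noindent\underline{Step 2-c: localization.}\\
Let $0<r<\frac1{16}$. Fix a smooth function $\varrho$ with $\varrho=\frac32$ on $[0,1]$, $\varrho(s)=s$ for $s\geq2$ and $0\leq\varrho'\leq1$. Then $\varrho(s)\geq s\geq s\varrho'(s)$. Fix also a radial $\chi_0\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. We take
\[
\eta(x):=\chi_0(x)\big(r\varrho(|x|/r)\big)^{2m-n}.
\]
In $B_{1/2}$ we have $D\eta\leq0$ and $(n-2m)\eta+D\eta\geq0$. The function $\eta$ is constant in $B_r$ and equals $\eta_0$ for $2r\leq|x|\leq\frac12$.

Next we modify $u$ near the origin and near the unit sphere. Let $\bar u_1$ and $\bar u_2$ be the means of $u$ over $B_{4r}$ and $B_1$. Let $0\leq\zeta_1\leq1$ be a cut-off function at scale $r$ which vanishes in $B_{2r}$ and equals $1$ outside $B_{4r}$. Let $\zeta_2\in C_c^\infty(B_{1/2})$ equal $1$ in $B_{1/4}$. Set
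\[
w:=\bar u_1+\zeta_1(u-\bar u_1)\quad\text{in }B_{1/4},\qquad w:=\bar u_2+\zeta_2(u-\bar u_2)\quad\text{outside }B_{1/4}.
\]
Then $\eta=\eta_0$ on the support of $\nabla w$, and $w=u$ in the annulus $\mathcal A:=B_{1/4}\setminus B_{4r}$.

We compare $Q_\eta(u)$ with $Q_{\eta_0}(w)$. They agree in $\mathcal A$. Outside $B_{1/4}$, both have integral $O(\Theta(1))$. In $B_{4r}$ we treat the three terms of \eqref{e.Q} in turn, using Poincar\'e's inequality for $u-\bar u_1$.
\begin{itemize}
\item The first term vanishes for $w$. For $u$ it is nonnegative, and its integral is at least $c\,r^{2m-n}\int_{B_r}|\nabla^mu|^2$.
\item We have $Dw=\zeta_1v+(u-\bar u_1)D\zeta_1$, so
\[
|\nabla^{m-1}Dw|\leq|\nabla^{m-1}v|+C\sum_{k=0}^{m-1}r^{k-m+1}|\nabla^k(u-\bar u_1)|.
\]
Since $0\leq-|x|^{-2}D\eta\lesssim r^{2m-2-n}$, the integral of the second term for $w$ exceeds that for $u$ by at most $C(\Theta(4r)\Lambda(4r))^{1/2}$.
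\item The integrals of $|R_\eta(u)|$ and $|R_{\eta_0}(w)|$ are at most $C(\Theta(4r)\Lambda(4r))^{1/2}$.
\end{itemize}
As $\int Q_\eta(u)=0$, we conclude that
\begin{equation}\label{e.poho}
c\,r^{2m-n}\int_{B_r}|\nabla^mu|^2+\cQ(w)\leq C\Theta(1)+C\big(\Theta(4r)\Lambda(4r)\big)^{1/2}.
\end{equation}

\medskip
\noindent{\bf Step 3: absorbing the negative part.}\\
Let $M(r):=\sup_{r\leq s\leq1}\Theta(s)$. Suppose that $r<\frac1{16}$ and $M(r)\leq M_\delta$. We use \eqref{e.Lambda} for radii below $\theta_\delta$, and the trivial bound $\Theta(s)\leq s^{-n}\Theta(1)$ for larger ones. This gives
\begin{equation}\label{e.Lsmall}
\Lambda(s)\leq2\delta M(r)+C_\delta\Theta(1),\qquad r\leq s\leq1.
\end{equation}
Therefore the right side of \eqref{e.poho} is at most $C\sqrt\delta\,M(r)+C_\delta\Theta(1)$. We now show that, for $\delta$ small,
\begin{equation}\label{e.Qlower}
\cQ(w)\geq-C\delta M(r)-C_\delta\Theta(1).
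\end{equation}

If $n\leq2m+4$, this follows from \eqref{e.positive}. Suppose that $N$ is homogeneous, and put
\[
\cD:=\sum_{k=0}^{m-1}\int_{\mathcal A}|x|^{2k-n}|\nabla^kv|^2<\infty .
\]
Fubini's theorem gives
\[
\int_{\mathcal A}|x|^{2-n}|\nabla v|^2\lesssim\int_{4r}^1V_1(s)\frac{ds}s,\qquad\int_{4r}^1V(s)\frac{ds}s\lesssim\cD+V(4r)+\Theta(1),
\]
while \eqref{e.V1} gives
\[
\int_{4r}^1V_1(s)\frac{ds}s\leq2\delta\int_{4r}^1V(s)\frac{ds}s+C_\delta\Theta(1).
\]
In $\mathcal A$ we have $z=Dw=v$. Outside $\mathcal A$, the integral of $|x|^{2-n}|\nabla z|^2$ is at most $C\Lambda(4r)+C\Theta(1)$, because $\nabla z$ involves derivatives of $u$ of order at most $2\leq m-1$. Combining these bounds with \eqref{e.garding} and \eqref{e.Lsmall},
\[
\cD\leq C\cQ(w)+C\delta\big(\cD+M(r)\big)+C_\delta\Theta(1).
\]
For $\delta$ small the term $C\delta\cD$ is absorbed, and \eqref{e.Qlower} follows.

In both cases, \eqref{e.poho}, \eqref{e.Lsmall} and \eqref{e.Qlower} yield
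\[
\Theta(r)\leq C\sqrt\delta\,M(r)+C_\delta\Theta(1)\qquad\text{whenever}\quad M(r)\leq M_\delta .
\]
For $r\geq\frac1{16}$ this is trivial. Fix $\delta$ so that $C\sqrt\delta\leq\frac12$ as well. Since $M$ is nonincreasing, we may take the supremum over the radii in $[r,1]$. We find $C_*\geq1$ such that
\[
M(r)\leq M_\delta\quad\Longrightarrow\quad M(r)\leq C_*\Theta(1).
\]
The function $M$ is continuous on $(0,1]$, and $M(1)=\Theta(1)$. If $\Theta(1)\leq\ep_1:=M_\delta/(2C_*)$, it follows that $M(r)\leq C_*\Theta(1)$ for all $r$. Theorem~\ref{thm.A} is proved.\qed

\section{Proof of regularity under smallness at all scales}\label{sec.B}

We prove Theorem~\ref{thm.B}, for an arbitrary target $N$. As in the moving frame and gauge methods of \cite{Bethuel,RS,Struwe08,GS}, we test the equation with nearly parallel tangent fields and first obtain decay in a norm weaker than the energy. Here these fields come from a linear problem. Fix
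\[
\lambda:=2m-\tfrac12,\qquad p:=\lambda/m\in(1,2),\qquad\frac1q:=\frac1p-\frac12,
\]
and set
\[
W(x,r):=\sum_{k=1}^mr^k\Big(\fint_{B_r(x)}|\nabla^ku|^p\Big)^{1/p}\lesssim\Theta(x,r)^{1/2}.
\]

\medskip
\noindent{\bf Step 1: H\"older continuity.}\\
Let $u$ be weakly polyharmonic in $B_4$, with $\Theta\leq\sigma^{2m}$ on all balls contained in $B_4$. Let $b$ be the supremum of $W$ over these balls, so that $b\lesssim\sigma^m$. We claim that, if $\sigma$ is small,
\begin{equation}\label{e.decay}
W(0,\theta)\lesssim(\theta+\theta^{-n}\sigma)\,b,\qquad0<\theta\leq\tfrac12 .
\end{equation}

\noindent\underline{Step 1-a: Morrey bounds.}\\
In this step, derivatives of $u$ are restricted to $B_2$ and extended by zero. By assumption, $\|\nabla^mu\|_{m,2m}\lesssim\sigma^m$ and $\|\nabla^mu\|_{m,\lambda}\lesssim b$. For $1\leq k<m$, Sobolev's representation formula gives
\[
|\nabla^ku|\lesssim b+I_{m-k}|\nabla^mu|\qquad\text{in }B_2 .
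\]
We apply to this Lemma~\ref{lem.morrey}(iii), and also Lemma~\ref{lem.morrey}(i)--(ii) with $s=m$ and $K=Cb$. We obtain
\begin{equation}\label{e.uk}
\|\nabla^ku\|_{k,\lambda}\lesssim b,\qquad\|\nabla^ku\|_{k,2m}\lesssim\sigma^kb^{1-k/m},\qquad1\leq k\leq m.
\end{equation}
A product of $i\geq2$ factors of total order $k\leq m$ gains the power $b^{i-k/m}\lesssim b$. Hence
\begin{equation}\label{e.Pik}
\|\Pi_k\|_{k,2m}\lesssim\sigma b,\qquad2\leq k\leq m.
\end{equation}
Let $y\in N$ be a point nearest to the mean of $u$ over $B_1$. By the inequalities of Poincar\'e and John-Nirenberg,
\begin{equation}\label{e.uy}
\|u-y\|_{L^q(B_1)}\lesssim b.
\end{equation}

Take $\chi\in C_c^\infty(B_2)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_1$. Define the antisymmetric matrices
\[
A_j:=\chi\,[\p_j(P(u)),P(u)],\qquad\mathcal F_{ij}:=\p_iA_j-\p_jA_i-[A_i,A_j].
\]
From \eqref{e.embed}, \eqref{e.uk} and \eqref{e.Pik} we get
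\begin{equation}\label{e.A}
\|A\|_{1,\lambda}\lesssim b,\qquad\|\nabla^{k-1}A\|_{k,2m}\lesssim\sigma b^{1-k/m}\quad(1\leq k\leq m).
\end{equation}
We also have
\begin{equation}\label{e.F}
\|\nabla^{k-2}\mathcal F\|_{k,2m}\lesssim b\qquad(2\leq k\leq m).
\end{equation}
For the commutator this follows from \eqref{e.A}. In $\p_iA_j-\p_jA_i$ the second derivatives of $u$ cancel. Its derivatives of order $k-2$ therefore consist of terms $\Pi_j$ with $j\leq k$ and terms linear in $\nabla^ju$ with $j\leq k-1$, all with bounded coefficients. The former are covered by \eqref{e.Pik} and \eqref{e.embed}. The latter are covered by the first bound in \eqref{e.uk} and by \eqref{e.embed}, since $2m/k\leq\lambda/(k-1)$.

\medskip
\noindent\underline{Step 1-b: a nearly parallel vector field.}\\
Let $e\in T_yN$ be a unit vector. We construct $\psi\colon\R^n\to\R^d$ with $|\psi|\leq1$ such that, with $\alpha_j:=\p_j\psi-A_j\psi$ and $1\leq k\leq m$,
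\begin{equation}\label{e.psi}
\|\nabla^{k-1}\alpha\|_{k,2m}\lesssim b,\qquad\|\nabla^k\psi\|_{k,2m}\lesssim\sigma b^{1-k/m},\qquad\|\psi-e\|_{L^q(B_1)}\lesssim b .
\end{equation}
Mollifying $A$ preserves \eqref{e.A} and the bound on its curl, and hence \eqref{e.F}. The bounds \eqref{e.psi} pass to weak limits. So we may assume that $A$ is smooth and compactly supported.

Let $\psi$ minimize $\int|\alpha|^2$ over $e+\dot H^1(\R^n;\R^d)$. The functional is coercive by Sobolev's inequality, because antisymmetry gives $|\nabla|f||\leq|\nabla f-Af|$. The minimizer is smooth, harmonic outside a compact set, and tends to $e$ at infinity, with $\alpha=O(|x|^{1-n})$. It satisfies
\[
\sum_j\p_j\alpha_j=\sum_jA_j\alpha_j,\qquad\p_i\alpha_j-\p_j\alpha_i=A_i\alpha_j-A_j\alpha_i-\mathcal F_{ij}\psi .
\]
The first equation gives $\Delta|\psi|^2=2|\alpha|^2\geq0$, so $|\psi|\leq1$.

The two equations show that $\alpha$ is a sum of terms $\p_i\Delta^{-1}Z$, where each $Z$ is a linear combination of components of $A\alpha$ and $\mathcal F\psi$. By Lemma~\ref{lem.morrey}(iii),
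\[
\|\alpha\|_{1,2m}\lesssim\sigma\|\alpha\|_{1,2m}+b .
\]
The left side is finite, so $\|\alpha\|_{1,2m}\lesssim b$ if $\sigma$ is small. For $2\leq k\leq m$, Lemma~\ref{lem.morrey}(ii) bounds $\|\nabla^{k-1}\alpha\|_{k,2m}$ by the norms $\|\nabla^{k-2}Z\|_{k,2m}$. These involve only derivatives of $\alpha$ and $\psi$ of order at most $k-2$. The first two bounds in \eqref{e.psi} now follow by induction on $k$, using \eqref{e.A}, \eqref{e.F}, the relation $\nabla\psi=A\psi+\alpha$ and $b\lesssim\sigma^m$.

Minimality gives $\|\alpha\|_{L^2}\leq\|Ae\|_{L^2}\lesssim b$. Hence $\|\nabla\psi\|_{L^2}\lesssim b$ and, by Sobolev's inequality, $\|\psi-e\|_{L^2(B_1)}\lesssim b$. Also $\|\nabla\psi\|_{1,\lambda}\lesssim b$, so the BMO seminorm of $\psi$ is at most $Cb$. This proves the last bound in \eqref{e.psi}.

\medskip
\noindent\underline{Step 1-c: testing the equation.}\\
We now work in $B_1$, extending functions by zero when we take Morrey norms. Write $P=P(u)$ and $\tilde\psi:=P\psi$. The second bound in \eqref{e.psi} holds for $P$, by \eqref{e.uk} and \eqref{e.Pik}. By the Leibniz rule it holds for $\tilde\psi$ too. Moreover $\|\tilde\psi-e\|_{L^q(B_1)}\lesssim b$, by \eqref{e.uy} and \eqref{e.psi}.

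Since $P(\p_jP)P=0$, we have $PA_j=-P\p_jP$, and therefore $P\nabla\tilde\psi=P\alpha$. Differentiating this identity $m-1$ times,
\[
|P\nabla^m\tilde\psi|\lesssim|\nabla^{m-1}(P\alpha)|+\sum_{i=1}^{m-1}|\nabla^iP||\nabla^{m-i}\tilde\psi|.
\]
As $b^{1-i/m}b^{1-(m-i)/m}=b$, it follows that
\begin{equation}\label{e.tangent}
\|P\nabla^m\tilde\psi\|_{m,2m}\lesssim b .
\end{equation}

We use \eqref{e.weak} with $\varphi=\phi\psi$, where $\phi\in C_c^\infty(B_1)$. The function $f:=u\cdot e$ then satisfies
\[
\int\nabla^mf\cdot\nabla^m\phi=-\sum_{k=0}^m\binom mk\int H_k\cdot\nabla^{m-k}\phi,
\]
where $H_0=\nabla^mu\cdot(\tilde\psi-e)$ and $H_k=\nabla^mu\cdot\nabla^k\tilde\psi$ for $k\geq1$. We estimate these terms as follows.
\begin{itemize}
\item By H\"older's inequality, $\|H_0\|_{L^p(B_1)}\lesssim\sigma b$.
\item For $1\leq k\leq m-1$, we have $\|H_k\|_{m+k,\lambda}\lesssim\|\nabla^mu\|_{m,\lambda}\|\nabla^k\tilde\psi\|_{k,\lambda}\lesssim\sigma b$. Since $m+k<\lambda$, Lemma~\ref{lem.morrey}(iii) gives $\|I_k|H_k|\|_{L^p(B_1)}\lesssim\sigma b$.
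\item Write $H_m=\nabla^mu\cdot P\nabla^m\tilde\psi+P^\perp\nabla^mu\cdot\nabla^m\tilde\psi$. By \eqref{e.tangent}, \eqref{e.normal} and \eqref{e.Pik}, we have $\|H_m\|_{2m,2m}\lesssim\sigma b$. Lemma~\ref{lem.morrey}(i) gives $I_m|H_m|\lesssim(\sigma b\,\cM H_m)^{1/2}$. Since $\cM$ is of weak type $(1,1)$ and $p<2$, we get $\|I_m|H_m|\|_{L^p(B_1)}\lesssim\sigma b$.
\end{itemize}
Hence $f=h+f'$, where $\Delta^mh=0$ in $B_1$ and $f'$ is a linear combination of the potentials $\nabla^{m-k}\Gamma*(1_{B_1}H_k)$. The three bounds above and the Calder\'on-Zygmund theorem give $\|f'\|_{W^{m,p}(B_1)}\lesssim\sigma b$. Then $\|\nabla h\|_{L^p(B_1)}\lesssim b$, and so $|\nabla^kh|\lesssim b$ in $B_{1/2}$ for $1\leq k\leq m$.

Letting $e$ run over an orthonormal basis of $T_yN$, we obtain \eqref{e.decay} for $P(y)u$. For the other components, \eqref{e.normal} gives
\[
P^\perp(y)\nabla^ku=\big(P(u)-P(y)\big)\nabla^ku+\Pi_k .
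\]
By \eqref{e.uy} and \eqref{e.Pik}, this has norm at most $C\sigma b$ in $L^p(B_1)$. The claim \eqref{e.decay} is proved.

\medskip
\noindent\underline{Step 1-d: iteration.}\\
We return to the setting of Theorem~\ref{thm.B}. Fix $\theta$, and then $\ep_2=\sigma^{2m}$, so that \eqref{e.decay} gives $W(0,\theta)\leq b/2$. Let $b(x,R)$ be the supremum of $W$ over the balls contained in $B_R(x)\subset B_1$. If $B_r(x')\subset B_{\theta R/8}(x)$, then $B_{4r/\theta}(x')\subset B_R(x)$. By scaling,
\[
b(x,\theta R/8)\leq\tfrac12b(x,R).
\]
Thus $W(x,r)\lesssim r^\gamma$ for some $\gamma\in(0,1)$, uniformly for $x\in B_{7/8}$ and $r\leq\frac18$. By Morrey's lemma, $\|u\|_{C^\gamma(B_{3/4})}\lesssim1$.

\medskip
\noindent{\bf Step 2: decay of the energy.}\\
Let $x\in B_{5/8}$ and $r\leq\frac1{16}$, and rescale $B_{2r}(x)$ to $B_2$. The rescaled map satisfies $|u-u(0)|\lesssim r^\gamma$ in $B_2$, and is bounded in $W^{m,2}(B_2)$. By \eqref{e.GN},
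\[
\|\nabla^k(u-u(0))\|_{L^{2m/k}(B_2)}\lesssim r^{\gamma/m},\qquad0\leq k\leq m-1,
\]
where the norm for $k=0$ is that of $L^\infty$. We take $\varphi=\chi(u-u(0))$ in \eqref{e.G}. By H\"older's inequality and \eqref{e.g}, every term other than $\int\chi|\nabla^mu|^2$ is $O(r^{\gamma/m})$. Hence $\int_{B_1}g^{2m}\lesssim r^{\gamma/m}$. In the original variables, there is $\beta\in(1-\frac1{2m},1)$ such that
\begin{equation}\label{e.subcrit}
\fint_{B_r(x)}g^{2m}\lesssim r^{-2m\beta},\qquad x\in B_{5/8},\quad r\leq\tfrac1{16}.
\end{equation}

\medskip
\noindent{\bf Step 3: higher regularity.}\\
Let $B'\Subset B\subset B_{5/8}$ be balls; constants may now depend on them. By \eqref{e.G}, the map $u$ differs in $B$ from a linear combination of the potentials $\nabla^k\Gamma*(1_BG_k)$ by a function $h$ with $\Delta^mh=0$ and $\|h\|_{L^1(B)}\lesssim1$. Writing $a=2m-k$, we get
\[
|\nabla^ju|\lesssim1+\sum_{a=m+1}^{2m}I_{a-j}(1_Bg^a)\qquad\text{in }B',\quad1\leq j\leq m.
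\]
By \eqref{e.subcrit}, Lemma~\ref{lem.morrey}(i) applies with $s=a\beta$, which exceeds $a-j$ because $a(1-\beta)<1$. Using also $\cM(1_Bg^a)\leq\cM(1_Bg^{2m})^{a/2m}$, we obtain
\[
\big(I_{a-j}(1_Bg^a)\big)^{2m/j}\lesssim\cM(1_Bg^{2m})^{\kappa_{a,j}},\qquad\kappa_{a,j}:=\frac{j-a(1-\beta)}{j\beta}.
\]
Since $a>j$, we have $\kappa:=\max\kappa_{a,j}<1$, and
\[
g^{2m}\lesssim1+\cM(1_Bg^{2m})^\kappa\qquad\text{in }B'.
\]
By the maximal theorem, $g^{2m}\in L^s(B)$ with $s\geq1$ implies $g^{2m}\in L^{s'}(B')$ for all $s'<s/\kappa$. Iterating, we find $u\in W^{m,s}_{\rm loc}(B_{5/8})$ for every $s<\infty$.

Finally, suppose that $u\in W^{l,s}_{\rm loc}$ for some $l\geq m$ and all $s<\infty$. Then $G_k\in W^{l-m,s}_{\rm loc}$, so $\Delta^mu\in W^{l-2m+1,s}_{\rm loc}$ and $u\in W^{l+1,s}_{\rm loc}$. Each step comes with uniform bounds on smaller balls. Theorem~\ref{thm.B} is proved.\qed

\section{Proof of the partial regularity result}\label{sec.C}

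\noindent{\bf Step 1: finding a good scale.}\\
Assume \eqref{e.small}, with $x=0$ and $r=1$ after rescaling. By Poincar\'e's inequality, there is a polynomial $\pi$ of degree at most $m-1$ with $\|u-\pi\|_{W^{m,2}(B_1)}^2\lesssim\bar\ep$. Since $u$ is bounded, so are the coefficients of $\pi$. Hence
\[
\Theta(x,r_1)\lesssim r_1^2+r_1^{-n}\bar\ep,\qquad x\in B_{3/4},\quad r_1\leq\tfrac14 .
\]
We fix $r_1$, and then $\bar\ep$, so that $\Theta(x,r_1)\leq\min(\ep_1,\ep_2/C)$, where $C$ is the constant of Theorem~\ref{thm.A}.

\medskip
\noindent{\bf Step 2: the one-scale criterion.}\\
By Theorem~\ref{thm.A}, $\Theta(x,r)\leq\ep_2$ for all $x\in B_{3/4}$ and $r\leq r_1$. Theorem~\ref{thm.B} then applies, after rescaling, in every ball $B_{r_1}(x)$ with $x\in B_{1/2}$. This is the first statement of Theorem~\ref{thm.C}.

\medskip
\noindent{\bf Step 3: the singular set.}\\
Let $\Sigma$ be the complement in $\Omega$ of the largest open set on which $u$ is smooth. For a compact set $K\subset\Omega$ and small $r$, let $\Sigma_r$ be the $r$-neighborhood of $\Sigma\cap K$. Choose a maximal family of disjoint balls of radius $r$ centered on $\Sigma\cap K$, and let $J_r$ be their number. Condition \eqref{e.small} fails in each of them, so
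\[
J_r\,\bar\ep\,r^{n-2m}\leq\int_{\Sigma_r}|\nabla^mu|^2 .
\]
The concentric balls of radius $3r$ cover $\Sigma_r$, so $|\Sigma_r|\lesssim J_rr^n\to0$. The integral above therefore tends to zero, that is, $J_rr^{n-2m}\to0$. It follows that $\mathcal H^{n-2m}(\Sigma\cap K)=0$ and $|\Sigma_r|=o(r^{2m})$. Theorem~\ref{thm.C} is proved.\qed

\begin{remark}[on the sign of the quadratic form]\label{rem.sign}
For each $m\geq3$, the form $\cQ$ is indefinite when $n$ is large. Indeed, for $l=0$ and fixed $\tau$, the angle $\Phi$ in \eqref{e.angle} tends to $\sum_{j=0}^{m-1}\vartheta(2j)$ as $n\to\infty$, and this exceeds $\pi$ if $\tau$ is large. For fixed $n$, the angle tends to $0$ as $\tau\to\infty$. So for large $n$ it takes values in $(\pi,2\pi)$, where $\mathfrak q<0$. This is why the estimate for $v$ in Section~\ref{sec.A} is needed.
\end{remark}

\begin{remark}[on general targets]\label{rem.general}
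Homogeneity is used only to derive \eqref{e.lin}. For a general target, the term of \eqref{e.G} that is quadratic in $\nabla^mu$ cannot be removed by a conservation law of this kind. Its radial derivative contains $\nabla^mv$, which the positive part of $\cQ$ does not control. By Theorem~\ref{thm.B}, Theorem~\ref{thm.A} is the only ingredient missing in that case.
\end{remark}

\begin{remark}[comparison with \cite{ABP}]
For the Navier-Stokes equations, the comparison on a sliced domain is made once, and it yields a critical bound for the solution itself. Here it is made at every scale, for a derivative of the solution. The resulting bounds are summed over the scales and absorbed by the positive part of the stationarity identity.
\end{remark}

\end{document}
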